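\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}[theorem]

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\kk}{\mathbf{(k{+}1)}+\mathbf{(k{+}1)}}
\newcommand{\ov}{\vartriangleright}
\DeclareMathOperator{\width}{width}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\last}{last}
\DeclareMathOperator{\asc}{asc}

\title{A Sharp Bound for Chain Partitioning Lattices of Maximum Antichains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Felsner, Krawczyk, and Micek conjectured that the lattice of maximum antichains of a $\kk$-free poset of width $w$ can be partitioned into $k^{w-1}$ chains.
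This was known for $w\le 3$.
We prove it for all $k$ and $w$ when the poset does not contain the standard example $S_3$, and so for all two-dimensional posets, where the bound is attained.
The main step shows that the region swept out by a cube of side $k$ along any monotone walk in $\Z^w$ is a union of $k^{w-1}$ chains.
An example shows why our method does not reach the full conjecture.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Let $P$ be a finite poset of width $w$.
For maximum antichains $A$ and $B$ of $P$, write $A\sqsubseteq B$ if every vertex of $A$ is less than or equal to some vertex of $B$.
Dilworth \cite{Dil60} proved that the maximum antichains under this order form a distributive lattice, which we denote by $\mathcal M_P$.
A poset is \emph{$Q$-free} if it has no induced subposet isomorphic to $Q$.
The poset $\mathbf t+\mathbf t$ consists of two $t$-element chains with no comparabilities between them.

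Both notions are central to online chain partitioning.
Kierstead \cite{K81} showed that exponentially many chains suffice to partition a poset of width $w$ online.
Bosek and Krawczyk \cite{BK15} lowered this to $w^{O(\lg w)}$.
Bosek, Kierstead, Krawczyk, Matecki, and Smith \cite{BKKMS} gave a simpler algorithm with a bound of the same form, and Bosek and Krawczyk \cite{BK21} later reached $w^{O(\lg\lg w)}$.
These three algorithms share a first step, which builds a chain in a lattice of maximum antichains.
Those of \cite{BK15,BK21} also use the efficiency of First-Fit on $(\mathbf t+\mathbf t)$-free posets, established in \cite{BKS} and sharpened in \cite{JM,DJW}.
It is natural to ask how far $\mathcal M_P$ itself can be from a chain when $P$ has no two long incomparable chains.
The following answer was proposed by Felsner, Krawczyk, and Micek (see \cite{LMSTW}).

\begin{conjecture}\label{conj:poset}
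If $P$ is a $\kk$-free poset of width $w$, then $\width(\mathcal M_P)\le k^{w-1}$.
\end{conjecture}

The question is usually stated for vectors.
Order $\Z^w$ coordinatewise.
Say that $x$ \emph{overtakes} $y$, and write $x\ov y$, if $x_i\ge y_i+k$ for some $i$.
Two vectors are \emph{$k$-crossing} if each overtakes the other.
Let $f(k,w)$ be the largest size of an antichain in $\Z^w$ with no $k$-crossing pair.
The \emph{crossing vectors conjecture} asserts that $f(k,w)=k^{w-1}$, and it implies Conjecture~\ref{conj:poset}.
To our knowledge, the best results on it are those of Laso\'n, Micek, Streib, Trotter, and Walczak.

\begin{theorem}[\cite{LMSTW}]\label{thm:LMSTW}
For $w\le 3$ we have $f(k,w)=k^{w-1}$. For $w\ge4$,
\[
k^{w-1}\le f(k,w)\le\min\bigl\{k^w-k^2(k-1)^{w-2},\ \lceil w/3\rceil\,k^{w-1}\bigr\}.
\]
\end{theorem}

For fixed $k$ and large $w$, this upper bound is asymptotic to the trivial bound $k^w$, which comes from reducing the vectors modulo $k$.

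A family has no $k$-crossing pair exactly when the relation $\ov$ has no directed cycle of length two on it.
Call a family \emph{$k$-acyclic} if $\ov$ has no directed cycle on it at all.
For such families we prove the conjectured bound in every dimension.

\begin{theorem}\label{thm:vectors}
For all $k,w\in\Z^+$, every finite $k$-acyclic family in $\Z^w$ can be partitioned into at most $k^{w-1}$ chains.
In particular, a $k$-acyclic antichain has at most $k^{w-1}$ elements.
\end{theorem}

For posets, the longer cycles are excluded by a single six-element subposet.
The \emph{standard example} $S_3$ has vertices $u_1,u_2,u_3,v_1,v_2,v_3$, and its only strict comparabilities are $u_s<v_t$ for $s\ne t$.
It has dimension three, so every poset of dimension at most two is $S_3$-free.

\begin{theorem}\label{thm:posets}
Let $k,w\in\Z^+$. If $P$ is a $\kk$-free and $S_3$-free poset of width $w$, then $\mathcal M_P$ can be partitioned into at most $k^{w-1}$ chains.
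For all $k$ and $w$, some such poset of dimension at most two has $\width(\mathcal M_P)=k^{w-1}$.
\end{theorem}

Our approach differs from the compression argument used for $w=3$ in \cite{LMSTW}.
We leave the vectors in place and add more, until the family fills the region swept out by a moving cube.
Every level of this region has exactly $k^{w-1}$ vectors, so it remains to find a perfect matching between consecutive levels.
We show that a weighted adjacency matrix between them is nonsingular.

Obtaining such matchings from a linear operator is a standard method in Sperner theory \cite{Sta80}.
Our weights come from the classical identity $(X+Y)^k=X^k+Y^k$ for matrices with $YX=qXY$, where $q$ is a primitive $k$-th root of unity \cite{Pot}.
For $k=2$ they are the signs used by Huang \cite{Huang}.
The identity is false for our operator, because the swept region has corners.
The new observation is that all the error terms point forward along the motion of the cube, so the $k$-th power of the operator is still triangular.

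We should be clear about what is not proved.
Conjecture~\ref{conj:poset} remains open here for posets that contain $S_3$, and our results do not improve the bounds for online chain partitioning quoted above.

Section~\ref{sec:preliminaries} fixes notation and records the identity we need.
Section~\ref{sec:partition} constructs the chain partition and reduces Theorems~\ref{thm:vectors} and~\ref{thm:posets} to two lemmas, which are proved in Sections~\ref{sec:matching} and~\ref{sec:acyclic}.
Section~\ref{sec:limitations} examines families with cycles, and Section~\ref{sec:concluding} lists some questions.

\section{Preliminaries}
\label{sec:preliminaries}

Fix $k,w\in\Z^+$.
Let $e_1,\dots,e_w$ be the unit vectors of $\Z^w$, and put $\one=e_1+\dots+e_w$.
The \emph{rank} of $x\in\Z^w$ is $\rk(x)=x_1+\dots+x_w$.
For $x\le y$, let $[x,y]=\{z\in\Z^w: x\le z\le y\}$.
A \emph{residue class} is a coset of $k\Z^w$ in $\Z^w$.

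A \emph{walk} is a sequence $(p^t)_{t\in\Z}$ in $\Z^w$ such that each difference $p^{t+1}-p^t$ is a unit vector.
We call $t$ the \emph{time}.
The \emph{cube} at time $t$ and the \emph{tube} of the walk are
\[
Q_t=[\,p^t,\ p^t+(k-1)\one\,]\qquad\text{and}\qquad T=\bigcup_{t\in\Z}Q_t .
\]
The \emph{$r$-th level} of the tube is $T_r=\{x\in T:\rk(x)=r\}$.

Let $x\in T$.
The condition $p^t\le x$ holds up to some time and fails afterwards.
The condition $x\le p^t+(k-1)\one$ fails up to some time and holds afterwards.
So the times $t$ with $x\in Q_t$ form a finite interval of integers.
We denote its ends by $\first(x)$ and $\last(x)$.

Let $q=e^{2\pi\mathrm i/k}$.
For a word $J=j_1\dots j_k$ over $[w]=\{1,\dots,w\}$, let $\asc(J)$ be the number of pairs $l<m$ with $j_l<j_m$.
The \emph{content} of $J$ is the vector $e_{j_1}+\dots+e_{j_k}$.

\begin{lemma}\label{lem:cancel}
Let $\nu\in\{0,\dots,k-1\}^w$ have rank $k$.
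Then $\sum_J q^{\asc(J)}=0$, where the sum is over all words $J$ with content $\nu$.
\end{lemma}

\begin{proof}
Reversing a word turns the pairs counted by $\asc$ into inversions.
By MacMahon's formula for inversions of multiset permutations \cite[Proposition~1.7.1]{EC1}, we have the polynomial identity
\[
\Bigl(\sum_J z^{\asc(J)}\Bigr)\prod_{i=1}^w F_{\nu_i}(z)=F_k(z),
\qquad\text{where } F_n(z)=\prod_{m=1}^n(1+z+\dots+z^{m-1}).
\]
The hypothesis forces $k\ge2$, so $F_k(q)=0$.
Also $F_n(q)\ne0$ for $0\le n<k$.
Setting $z=q$ proves the lemma.
\end{proof}

\section{The chain partition}
\label{sec:partition}

\subsection{Overview}

We partition a finite $k$-acyclic family $\mathcal F$ in three steps.
\begin{enumerate}
\item Find a tube $T$ that contains $\mathcal F$.
\item Show that every level of $T$ has exactly $k^{w-1}$ elements.
\item Match each level of $T$ with the next, and follow the matchings.
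\end{enumerate}
The first two steps are carried out in Subsection~\ref{subsec:tubes}.
The third is the following lemma, proved in Section~\ref{sec:matching}.

\begin{lemma}\label{lem:matching}
For every tube $T$ and every $r\in\Z$ there is a bijection $\phi_r:T_r\to T_{r+1}$ such that $x<\phi_r(x)$ for all $x\in T_r$.
\end{lemma}

To pass from posets to vectors, let $P$ have width $w$.
By Dilworth's Theorem \cite{Dil50} we can fix a partition $C_1,\dots,C_w$ of $P$ into chains.
A maximum antichain $A$ meets each $C_i$ in exactly one vertex.
Let $h(A)\in\Z^w$ be the vector whose $i$-th coordinate is the number of vertices of $C_i$ below that vertex.
The map $h$ is injective, and
\begin{equation}\label{eq:order}
h(A)\le h(B)\quad\text{implies}\quad A\sqsubseteq B.
\end{equation}
In Section~\ref{sec:acyclic} we prove:

\begin{lemma}\label{lem:acyclic}
If $P$ is $\kk$-free and $S_3$-free, then $\{h(A):A\in\mathcal M_P\}$ is $k$-acyclic.
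\end{lemma}

\subsection{Tubes and their levels}
\label{subsec:tubes}

\begin{prop}\label{prop:embed}
A finite family in $\Z^w$ is $k$-acyclic if and only if it is contained in a tube.
\end{prop}

\begin{proof}
Let $\mathcal F$ be finite and $k$-acyclic.
List it as $x^1,\dots,x^n$ so that no vector overtakes a later one.
Then
\begin{equation}\label{eq:list}
x^a\le x^b+(k-1)\one\qquad\text{whenever } a\le b.
\end{equation}
Let $c^b=\max(x^1,\dots,x^b)-(k-1)\one$, with the maximum taken coordinatewise.
By definition $x^b\le c^b+(k-1)\one$, and by \eqref{eq:list} we have $c^b\le x^b$.
As $c^1\le\dots\le c^n$, some walk passes through all of these points.
Its tube contains $\mathcal F$.

Conversely, let $x$ and $y$ lie in a tube, with $s=\first(x)\le t=\first(y)$.
Then
\[
x\le p^s+(k-1)\one\le p^t+(k-1)\one\le y+(k-1)\one,
\]
so $x$ does not overtake $y$.
Hence $\first$ strictly decreases along $\ov$, and there is no directed cycle.
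\end{proof}

Fix a tube $T$.
Suppose $p^{t+1}=p^t+e_j$.
The vectors of $Q_t\setminus Q_{t+1}$ are exactly those $x\in Q_t$ with $x_j=p^t_j$.
Each of them is replaced in $Q_{t+1}$ by $x+ke_j$.
Accordingly, for $x\in T$ we define
\[
\sigma(x)=x+ke_j,\qquad\text{where } e_j=p^{\last(x)+1}-p^{\last(x)}.
\]

\begin{prop}\label{prop:levels}
For all $x\in T$ and $r\in\Z$:
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item\label{T:segment} $[x,\sigma(x)]\subseteq T$ and $\first(\sigma(x))=\last(x)+1$;
\item\label{T:size} $|T_r|=k^{w-1}$, and $\sigma$ maps $T_r$ bijectively onto $T_{r+k}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $t=\last(x)$ and $\sigma(x)=x+ke_j$.
As $x_j=p^t_j$, the vectors $x+me_j$ with $1\le m\le k$ all lie in $Q_{t+1}$, while $\sigma(x)\notin Q_t$.
This proves \ref{T:segment}.

Every cube contains exactly one vector from each residue class.
Fix a class and follow its representative in $Q_t$ as $t$ increases.
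Whenever the representative changes, it changes from some $x$ to $\sigma(x)$.
No vector is the representative for more than finitely many times.
So the part of the class that lies in $T$ is a two-way infinite sequence, in which each term is the image of the previous one under $\sigma$.
The ranks along this sequence increase by exactly $k$.
Therefore the class has exactly one vector in $T_r$ if its ranks are congruent to $r$ modulo $k$, and none otherwise.
There are $k^{w-1}$ classes of the first kind, and \ref{T:size} follows.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:vectors}]
By Proposition~\ref{prop:embed}, the family lies in a tube $T$.
Start at each vector of $T_0$ and follow the bijections of Lemma~\ref{lem:matching} upward and downward.
This partitions $T$ into $|T_0|$ chains, and $|T_0|=k^{w-1}$ by \ref{T:size}.
Restrict these chains to the family.
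\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:posets}]
By Lemma~\ref{lem:acyclic} and Theorem~\ref{thm:vectors}, the vectors $h(A)$ can be partitioned into at most $k^{w-1}$ chains.
By \eqref{eq:order}, each of these corresponds to a chain of $\mathcal M_P$.

For sharpness, let $P$ consist of $w$ pairwise incomparable chains, of which $C_1,\dots,C_{w-1}$ have $k$ vertices each and $C_w$ has $(w-1)(k-1)+1$ vertices.
Then $P$ has width $w$ and dimension at most two.
Every chain with $k+1$ vertices lies in $C_w$, so $P$ is $\kk$-free.
Here $h$ is an isomorphism from $\mathcal M_P$ onto $\{0,\dots,k-1\}^{w-1}\times\{0,\dots,(w-1)(k-1)\}$.
The vectors of rank $(w-1)(k-1)$ in this product form an antichain of size $k^{w-1}$.
\end{proof}

\section{Consecutive levels can be matched}
\label{sec:matching}

In this section we prove Lemma~\ref{lem:matching}.
The cancellation in Lemma~\ref{lem:cancel} applies only when all monotone paths between two vectors stay inside the tube.
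The next proposition says when we can count on this.

\begin{prop}\label{prop:box}
Let $x,y\in T$ with $x\le y$ and $\first(y)\le\last(x)$.
Then some cube $Q_t$ contains $[x,y]$.
\end{prop}

\begin{proof}
Take $t=\last(x)$.
Then $p^t\le x$.
As $t\ge\first(y)$, we also have $y\le p^t+(k-1)\one$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:matching}]
For $s\in\Z$, let $V_s$ be the complex vector space with basis $\{\langle x\rangle:x\in T_s\}$.
Define a linear map $D_s:V_s\to V_{s+1}$ by
\begin{equation}\label{eq:D}
D_s\langle x\rangle=\sum_{j\,:\ x+e_j\in T}q^{\,x_1+\dots+x_{j-1}}\,\langle x+e_j\rangle .
\end{equation}
Let $E=D_{r+k-1}\cdots D_{r+1}D_r$.
For $x\in T_r$ and $y\in T_{r+k}$, let $E(x,y)$ be the coefficient of $\langle y\rangle$ in $E\langle x\rangle$.

Expanding the product expresses $E(x,y)$ as a sum over the monotone lattice paths from $x$ to $y$ that stay in $T$.
In particular, $E(x,y)=0$ unless $x\le y$.
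Such a path is described by the word $J=j_1\dots j_k$ of its directions, and this word has content $\nu=y-x$.
By \eqref{eq:D}, the $m$-th step has weight $q$ to the power
\[
(x_1+\dots+x_{j_m-1})+|\{l<m: j_l<j_m\}|.
\]
Summing these exponents over $m$, we see that the path has weight
\begin{equation}\label{eq:weight}
q^{\,c(x,y)+\asc(J)},\qquad\text{where } c(x,y)=\sum_{j=1}^w\nu_j\,(x_1+\dots+x_{j-1}).
\end{equation}
Note that $c(x,y)$ does not depend on the path.

\begin{claim}\label{claim:triangular}
Let $x,x'\in T_r$ with $\last(x')\le\last(x)$.
Then $E(x,\sigma(x'))\ne0$ if and only if $x'=x$.
\end{claim}

\begin{proof}
Put $y=\sigma(x')$.
Suppose first that $x'=x$.
There is only one monotone path from $x$ to $y=x+ke_j$, and it stays in $T$ by \ref{T:segment}.
So $E(x,y)$ is a power of $q$, which is nonzero.

Now suppose that $x'\ne x$.
We may assume that $x\le y$.

If $\last(x')=\last(x)=t$, write $p^{t+1}=p^t+e_j$.
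Then $x_j=x'_j=p^t_j$ and $y=x'+ke_j$, so $y_j-x_j=k$.
As $y-x$ is nonnegative and has rank $k$, this forces $y=x+ke_j$.
Thus $x=x'$, a contradiction.

So $\last(x')<\last(x)$, and \ref{T:segment} gives $\first(y)=\last(x')+1\le\last(x)$.
By Proposition~\ref{prop:box}, the box $[x,y]$ lies in a single cube.
Hence every coordinate of $\nu=y-x$ is at most $k-1$, and every word with content $\nu$ describes a path that stays in $T$.
By \eqref{eq:weight} and Lemma~\ref{lem:cancel},
\[
E(x,y)=q^{\,c(x,y)}\sum_J q^{\asc(J)}=0.\qedhere
\]
\end{proof}

List $T_r$ as $x^1,\dots,x^n$ so that $\last(x^1)\le\dots\le\last(x^n)$.
By \ref{T:size}, the vectors $\sigma(x^1),\dots,\sigma(x^n)$ list $T_{r+k}$.
By Claim~\ref{claim:triangular}, the matrix with entries $E(x^a,\sigma(x^b))$ is upper triangular and has no zero on its diagonal.
So $E$ is injective, and therefore so is its first factor $D_r$.

Since $|T_r|=|T_{r+1}|$, the matrix of $D_r$ is square, and its determinant is nonzero.
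Some term in the expansion of this determinant is nonzero.
That term gives a bijection $\phi_r:T_r\to T_{r+1}$ such that $\langle\phi_r(x)\rangle$ occurs in $D_r\langle x\rangle$ for every $x\in T_r$.
By \eqref{eq:D}, each difference $\phi_r(x)-x$ is a unit vector.
\end{proof}

\section{Maximum antichains form an acyclic family}
\label{sec:acyclic}

We now prove Lemma~\ref{lem:acyclic}.
A related digraph on segments of the chains of a Dilworth partition was used by Dujmovi\'c, Joret, and Wood \cite{DJW}.
They exclude cycles by taking segments about twice as long as ours.
We cannot afford that factor, and we use the absence of $S_3$ instead.

\begin{proof}[Proof of Lemma~\ref{lem:acyclic}]
Call a pair $(b,a)$ of vertices of $P$ \emph{long} if $P$ has a chain with at least $k+1$ vertices whose least vertex is $b$ and whose greatest vertex is $a$.
Let $\Gamma$ be the digraph on the long pairs that has an arc from $(b,a)$ to $(b',a')$ when $b\not<a'$.
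It has no loops.

Suppose that $h(A_1)\ov h(A_2)\ov\dots\ov h(A_m)\ov h(A_1)$, with indices taken modulo $m$.
For each $s$, a coordinate that witnesses $h(A_s)\ov h(A_{s+1})$ gives a long pair $(b_s,a_s)$ with $a_s\in A_s$ and $b_s\in A_{s+1}$.
Both $b_s$ and $a_{s+1}$ lie in the antichain $A_{s+1}$, so $b_s\not<a_{s+1}$.
Thus these pairs form a closed directed walk in $\Gamma$.
It suffices to show that $\Gamma$ has no directed cycle.

Suppose it has one.
Changing notation, let $(b_1,a_1),\dots,(b_n,a_n)$ be a shortest directed cycle, with indices taken modulo $n$.
Then $n\ge2$, and there is no arc among these pairs other than those of the cycle.
That is,
\begin{equation}\label{eq:chordless}
b_s<a_t\quad\text{if and only if}\quad t\ne s+1.
\end{equation}
If $b_s=a_{s+1}$ for some $s$, then \eqref{eq:chordless} gives $b_{s+1}<a_{s+1}=b_s<a_{s+2}$, which contradicts \eqref{eq:chordless}.
Hence
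\begin{equation}\label{eq:notle}
b_s\not\le a_{s+1}\quad\text{for all } s.
\end{equation}

Assume that $n=2$.
Let $K_1$ and $K_2$ be chains that witness the two long pairs.
If $u\le v$ with $u\in K_1$ and $v\in K_2$, then $b_1\le a_2$, contrary to \eqref{eq:notle}.
Likewise, $v\le u$ would give $b_2\le a_1$.
So $K_1$ and $K_2$ are disjoint and incomparable, and $P$ contains $\kk$.

Assume that $n\ge3$.
For $s\in\{1,2,3\}$, put $u_s=b_s$ and $v_s=a_{s+1}$.
By \eqref{eq:chordless} and \eqref{eq:notle}, we have $u_s<v_t$ for $s\ne t$, and $u_s\not\le v_s$.
Let $s\ne t$.
If $u_s\le u_t$, then $u_s<v_s$.
If $v_s\le v_t$, then $u_t<v_t$.
If $v_s\le u_s$, then $u_t<v_s\le u_s<v_t$.
All three are impossible.
So the six vertices are distinct and induce $S_3$.

In both cases we have contradicted the hypothesis.
\end{proof}

\section{Limitations of Our Methods}
\label{sec:limitations}

Our proof enlarges a family until every level has $k^{w-1}$ vectors, without creating a $k$-crossing pair.
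One might hope to do this for families with cycles too, using regions more general than tubes.
This already fails for $k=2$ and $w=3$.

\begin{prop}\label{prop:hole}
Let $k=2$ and
\[
\mathcal F=\{(2,1,0),\ (0,2,1),\ (1,0,2),\ (1,1,1)\}.
\]
Then $\mathcal F$ is an antichain with no $2$-crossing pair.
Every family that contains $\mathcal F$ and has no $2$-crossing pair has at most three vectors of rank $2$.
\end{prop}

\begin{proof}
All four vectors have rank $3$, so they form an antichain.
The relation $\ov$ on $\mathcal F$ consists of the cycle $(2,1,0)\ov(0,2,1)\ov(1,0,2)\ov(2,1,0)$, so no pair is $2$-crossing.

Two distinct vectors with the same rank and the same residue class are $2$-crossing.
Four residue classes have even rank, so it suffices to exclude a vector $z$ of rank $2$ with all coordinates even.
Some coordinate of $z$ is at least $2$, and by cyclic symmetry we may assume that $z_1\ge2$.
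Then $z\ov(0,2,1)$.
As these two vectors are not $2$-crossing, $z_2\ge1$, and so $z_2\ge2$.
Now $z\ov(1,0,2)$, which gives $z_3\ge2$ in the same way.
Thus $\rk(z)\ge6$, a contradiction.
\end{proof}

In an optimal chain partition of such a family, some chains may have to skip levels.
The operator \eqref{eq:D} does not provide for this.
The difficulty disappears if only two levels are involved, and for $k=2$ we can then allow cycles.
The proof uses Huang's matrix and his eigenspace argument \cite{Huang}.

\begin{prop}\label{prop:twolevels}
Let $\mathcal F\subseteq\Z^w$ be an antichain with no $2$-crossing pair.
If every vector of $\mathcal F$ has rank $r$ or $r+1$, then $|\mathcal F|\le2^{w-1}$.
\end{prop}

\begin{proof}
Incomparable vectors that are congruent modulo $2$ are $2$-crossing.
So reduction modulo $2$ identifies $\mathcal F$ with a set $S$ of vertices of the hypercube graph on $\{0,1\}^w$.

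Consider an edge in direction $i$ with both ends in $S$.
It joins some $x\in\mathcal F$ of rank $r$ to some $y\in\mathcal F$ of rank $r+1$.
Write $y-x=e_i+2u$.
Then $\rk(u)=0$, and $u\ne0$ because $x\not<y$.
So $y\ov x$, and hence every coordinate of $y-x$ is at least $-1$.
It follows that $y=x-e_i+2e_j$ for some $j\ne i$.
Label the edge with $j$.

If two edges with different labels $j$ and $j'$ share an end, then their other ends differ by at least $2$ in coordinates $j$ and $j'$, with opposite signs.
Those ends would be $2$-crossing.
So the label is constant on each component of the subgraph induced by $S$.
In particular, for each component there is a direction $j$ that none of its edges uses.

Let $X_j$ be the matrix that sends the basis vector of $v\in\{0,1\}^w$ to $(-1)^{v_1+\dots+v_{j-1}}$ times the basis vector of its neighbor in direction $j$.
These matrices are symmetric, they anticommute, and $X_j^2=I$.
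Thus $H=X_1+\dots+X_w$ has trace $0$ and satisfies $H^2=wI$.
Its eigenspace for $\sqrt w$ therefore has dimension $2^{w-1}$.

If $|S|>2^{w-1}$, this eigenspace contains a nonzero vector supported on $S$.
Then $\sqrt w$ is an eigenvalue of the principal submatrix of $H$ on some component of $S$.
But that submatrix is also a principal submatrix of some $H-X_j$, which has norm $\sqrt{w-1}$.
This is a contradiction.
\end{proof}

\section{Concluding Remarks}
\label{sec:concluding}

By Propositions~\ref{prop:embed} and~\ref{prop:levels}, every level of every tube is an extremal family for Theorem~\ref{thm:vectors}.
Thus each monotone walk supplies extremal families.
Those found in this way are not the only antichains of size $k^{w-1}$ with no $k$-crossing pair, as the family of Proposition~\ref{prop:hole} shows.

By Theorem~\ref{thm:vectors}, a counterexample to the crossing vectors conjecture must contain a cycle of $\ov$ of length at least three.
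By Theorem~\ref{thm:posets}, a counterexample to Conjecture~\ref{conj:poset} must contain $S_3$.
A possible route to the general case is to add terms to \eqref{eq:D} that jump over the missing vectors.
The first case to try is $k=2$, where one would need to remove the restriction on ranks from Proposition~\ref{prop:twolevels}.

Finally, our chain partition comes from a determinant and is not explicit.
It would be interesting to have a combinatorial rule that produces the matchings of Lemma~\ref{lem:matching} from the walk.
Such a rule might also show how many chains are needed when the walk is revealed online.

\end{document}
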